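\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}
\begin{document}
\title{The fine classification of rational surfaces\\ of degree at most $10$ in $\PP^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The smooth rational surfaces of degree $\le10$ in $\PP^4$ are blow-ups of the plane, embedded by finitely many known linear systems. Their fine classification asks for the exact conditions on the blown-up points under which these systems are very ample. Catanese, Franciosi and Hulek found these conditions for the non-special surfaces and for the special surfaces of degree $8$. We find them for the four remaining families, one of degree $9$ and three of degree $10$. This completes the fine classification in degree $\le10$. We also sharpen both criteria of Catanese and Hulek, and prove that the moduli space of the special surfaces of degree $8$ is rational.
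\end{abstract}

\section{Introduction}

Smooth rational surfaces in $\PP^4$ are classified up to degree $10$ (see \cite{A1}, \cite{A2}, \cite{O}, \cite{R}, \cite{PR} and the references in \cite{CH}). Besides the non-special surfaces of degree $\le8$ there are six families. They consist of blow-ups $S$ of $\PP^2$ with the following hyperplane class $H$, degree $d$ and sectional genus $\pi$.
\[
\begin{array}{c|l|c|c|c}
\text{type}&H&d&\pi&\chi(H)\\ \hline
(8)&6L-2\sum_1^4x_i-\sum_1^{12}z_k&8&6&4\\
(9a)&13L-4\sum_1^{10}x_i&9&6&5\\
(9b)&9L-3\sum_1^6x_i-2\sum_1^3y_j-\sum_1^6z_k&9&7&4\\
(10a)&14L-6x_0-4\sum_1^9x_i-2y_1-z_1-z_2&10&8&4\\
(10b)&8L-2\sum_1^{12}y_j-\sum_1^6z_k&10&9&3\\
(10c)&9L-3\sum_1^4x_i-2\sum_1^7y_j-\sum_1^7z_k&10&9&3
\end{array}
\]
The table does not say for which positions of the points $|H|$ is very ample. Deciding this by explicit open and closed conditions is what Catanese and Hulek call the \emph{fine classification}. It was carried out in \cite{CF} for the non-special surfaces of degree $\le8$, and in \cite{CH} for types $(9a)$ and $(8)$. For the other four types the general member has been constructed and necessary conditions on the points are known (\cite{A2}, \cite{R}, \cite[Propositions 2.2, 2.3]{PR}). We know of no earlier criterion which decides every configuration. Type $(10c)$ is singled out in \cite[\S4]{CH} as hard to reach by the method used there.

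Our main result is such a criterion for each of these four types (Theorems \ref{t9b}, \ref{t10a} and \ref{t10bc}). The fine classification is thereby complete in degree $\le10$.

For types $(9b)$ and $(10a)$ we follow \cite{CH} and restrict $H\equiv C+D$ to a plane curve $C$ and its residual pencil $|D|$. These decompositions, and with them the shape of the closed conditions, come from the work of Alexander \cite{A2} and Ranestad \cite{R}. On curves we use the following consequence of \cite[Theorems 1.1 and 3.6]{CFHR}. Here $p$ is the arithmetic genus, and \emph{hyperelliptic} means a finite flat double cover of $\PP^1$.

\begin{theorem}\label{cfhr}
Let $B$ be an effective divisor on a smooth surface.

\noindent{\rm(i)} A divisor $H$ is very ample on $B$ if every subcurve $B'$ satisfies either $H.B'\ge2p(B')+1$, or $H.B'=2p(B')$ and $H^0(\cO_{B'}(H)\otimes\omega_{B'}^{-1})=0$.

\noindent{\rm(ii)} If $B$ is $3$-connected, then $\omega_B$ is very ample or $B$ is hyperelliptic.
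\end{theorem}

Section \ref{s2} collects the open conditions common to all special types. In section \ref{s3} we show that five of the eight conditions in the criterion of \cite{CH} for type $(9a)$, among them the asymmetric one, follow from the other three. Sections \ref{s4} and \ref{s5} treat types $(9b)$ and $(10a)$.

In section \ref{s6} we treat types $(10b)$ and $(10c)$ without using a plane curve. We deduce very ampleness of $H$ from that of $2H$, and we express the closed conditions by a vector bundle on $\PP^2$ or on the quintic del Pezzo surface. In section \ref{s7} the same bundle technique gives a short criterion for type $(8)$. It also shows that the moduli space, described in \cite{CH} as the quotient of a rational variety by $S_5$, is rational. Section \ref{s8} says what remains open.

\section{Notation and open conditions}\label{s2}

We work over $\mathbb C$. The blown-up points may be infinitely near. The same letter denotes a point and the total transform of its exceptional curve, and we put $y=\sum y_j$, $z=\sum z_k$. Pull-backs are omitted from the notation. We write $K=K_S$, $h^i(D)=h^i(\cO_S(D))$, $V=H^0(\cO_S(H))$ and $a=H.L$. We say that $|H|$ \emph{embeds $S$ into $\PP^4$} if $H$ is very ample and $\dim V=5$. A \emph{curve} is a non-zero effective divisor. For a curve $B$,
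\begin{equation}\label{chi}
\chi(\cO_B(H))=H.B+1-p(B)=\chi(H)-\chi(H-B).
\end{equation}

In this section $H$ has one of the five special types, that is, any type but $(9a)$. The next condition is modelled on the one of the same name in \cite{CH}.

\begin{definition}
$H$ fulfills condition (P) if every curve $B$ with $B.L\le a$ satisfies $H.B\ge p(B)+1$, and also $H.B\ge2p(B)+1$ if $p(B)\le2$.
\end{definition}

Write $H\equiv aL-\sum m_ie_i$ and $B\equiv bL-\sum c_ie_i$. Then
\[
2\bigl(H.B+1-p(B)\bigr)=b(2a+3-b)-\sum c_i(2m_i+1-c_i).
\]
A class violating (P) has $0\le b\le a$ and makes this number at most $6$. So (P) requires finitely many explicit linear systems to be empty.

\begin{lemma}\label{necP}
If $|H|$ embeds $S$ into $\PP^4$, then {\rm(P)} holds, and every plane curve $B\subset S$ with $B.L\le a$ has degree $\le4$.
\end{lemma}
\begin{proof}
Since $(K-H+B).L<0$ we have $h^2(H-B)=0$. Hence $h^1(\cO_B(H))\le h^1(H)\le2$. If $B$ does not lie in a plane, then $h^0(\cO_B(H))\ge4$, so $\chi(\cO_B(H))\ge2$. If $B$ is a plane curve of degree $e$, then $h^1(\cO_B(H))=h^0(\cO_{\PP^2}(e-4))$. Thus $e\le4$, and again $\chi(\cO_B(H))\ge2$. The inequality for $p(B)\le2$ holds for every very ample divisor \cite[Proposition 5.2]{CF}.
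\end{proof}

Assume (P). Then $H.B>0$ for every curve with $B.L\le a$. In particular the multiplicity of a point exceeds the sum of the multiplicities of the points proximate to it. So we may blow up first the $x_i$, then the $y_j$, then the $z_k$:
\[
S\longrightarrow Y\longrightarrow X\longrightarrow\PP^2 .
\]
The $y_j$ are distinct points of $X$, and the $z_k$ form a set $Z$ of distinct points of $Y$. At most one $z_k$ lies over each $y_j$. Thus the curve $y_j\subset S$ is a line pair or a smooth rational curve, and $\cO_{y_j}(H)$ embeds it as a plane conic.

For types $(8)$, $(9b)$ and $(10c)$, $X$ is a del Pezzo surface. Indeed, an irreducible curve of non-negative $K_X$-degree would be a component of an anticanonical curve, and its strict transform would have non-positive $H$-degree.

\begin{lemma}\label{curves}
Assume {\rm(P)}, and let $B$ be a curve with $B.L\le a$.

\noindent{\rm(a)} If $H^1(\cO_B(H))\ne0$, then some subcurve $B'$ has $H.B'\le2p(B')-2$ and $p(B')\ge3$.

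\noindent{\rm(b)} If $H.B\le3$, then $H^1(\cO_B(H))=0$ and $\cO_B(H)$ is very ample.

\noindent{\rm(c)} If $H.B=4$ and $p(B)=3$, then $B$ is $3$-connected. If moreover $H^1(\cO_B(H))\ne0$, then $\cO_B(H)\cong\omega_B$.
\end{lemma}
\begin{proof}
A non-zero section of $\omega_B(-H)$ induces, on some subcurve $B'$, a section of $\omega_{B'}(-H)$ with finitely many zeros \cite[Lemma 2.4]{CFHR}. With (P) this gives (a). Part (b) follows from (a), (P) and Theorem \ref{cfhr}(i).

In (c) let $B=B_1+B_2$. By (P), $p(B_i)\le2$, so $2p(B_i)+1\le H.B_i$ and $p(B_1)+p(B_2)\le1$. Hence $B_1.B_2=4-p(B_1)-p(B_2)\ge3$. Finally, the subcurve in (a) can only be $B$ itself, and $\omega_B(-H)$ has degree $0$. So the section has no zeros.
\end{proof}

We use the lemma of Alexander and Bauer \cite[Theorem 2.1]{CH} in the following form.

\begin{lemma}\label{AB}
Let $H\equiv C+D$ with $C$ a curve and $|D|$ a pencil. Assume that $|H|$ defines a morphism, and let $\xi$ be a subscheme of length $2$ of a fibre. Then every member of $|H|$ meeting $\xi$ contains $\xi$, and $\xi$ lies on $C$ or on some $D'\in|D|$.
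\end{lemma}
\begin{proof}
The first claim is clear. If $\xi$ misses $C$, take $D'$ through a point of $\xi$. Then $\xi\subset C+D'$, so $\xi\subset D'$. If $\xi$ meets $C$, then $\xi\subset C+D'$ for all $D'$. Hence either $\xi\subset C$, or $\xi$ contains a base point of $|D|$. In the latter case containing $\xi$ is at most one linear condition on $|D|$.
\end{proof}

\section{The non-special rational surface of degree $9$}\label{s3}

Let $H\equiv13L-4\sum x_i$. By \cite[Theorem 2.2]{CH}, $|H|$ embeds $S$ into $\PP^4$ if and only if the following eight conditions hold, in the numbering used there.
\begin{itemize}
\item[(0)] No $x_i$ is infinitely near.
\item[(1)] No four of the points lie on a line.
\item[(2)] No seven lie on a conic.
\item[(3)] The ten points lie on no cubic.
\item[$(3)'$] No cubic is singular at one of the points and contains eight others.
\item[(4)] No quartic through the ten points is singular at three of them.
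\item[(6)] No sextic through the ten points is singular at nine of them.
\item[$(10)_1$] $\dim|D|=1$, where $D\equiv10L-4x_1-3\sum_{i\ge2}x_i$.
\end{itemize}

\begin{theorem}\label{t9a}
$|H|$ embeds $S$ into $\PP^4$ if and only if {\rm(0)}, {\rm(4)} and {\rm(6)} hold.
\end{theorem}
\begin{proof}
Assume (0), (4) and (6). A curve violating one of (1)--$(3)'$ can be completed to a sextic violating (6), as follows.
\begin{itemize}
\item To a line through $x_1,\dots,x_4$ add a quintic through $x_1,\dots,x_4,x_{10}$ which is singular at $x_5,\dots,x_9$ ($20$ linear conditions).
\item To a conic through $x_1,\dots,x_7$ add a quartic through $x_1,\dots,x_7,x_{10}$ which is singular at $x_8,x_9$ ($14$ conditions).
\item A cubic through all the points is taken twice.
\item To a cubic as in $(3)'$, singular at $x_i$, add a cubic through the nine points other than $x_i$.
\end{itemize}
So (1)--$(3)'$ hold. Consequently $K.\Gamma\le0$ for every irreducible curve $\Gamma$ with $\Gamma.L\le3$.

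Since $\chi(D)=2$ and $h^2(D)=0$, it remains to show $h^1(D)=0$. Otherwise there is a non-split extension
\[
0\to\cO_S(K)\to G\to\cO_S(D)\to0 .
\]
Write $D\equiv M+M'$ with $M\equiv4L-2x_1-\sum_{i\ge2}x_i$ and $M'\equiv6L-2\sum x_i$. Then $\chi(G(-M))=\chi(M)+\chi(M')=3-2>0$. By Serre duality $h^2(G(-M))=h^0(G(-M'))$. By (6), $|M'|$ is empty, so $G(-M)$ has no sections. Hence $G(-M')$ has a non-zero section. Let $A\ge0$ be the divisorial part of its zero scheme.

The composite $\cO_S(M'+A)\to\cO_S(D)$ is non-zero because $(K-M').L<0$. It is not an isomorphism because the extension does not split. So it vanishes on a curve $B\equiv M-A\equiv bL-\sum c_ix_i$, with $0\le b\le4$. The inequality $c_2(G(-M'-A))\ge0$ reads $B.(D-K-B)\le0$, that is,
\begin{equation}\label{ineq}
b(13-b)\le c_1(5-c_1)+\sum_{i\ge2}c_i(4-c_i).
\end{equation}
The right side is at most $3t+1$, where $t=\sum c_i$. If $b=0$, then $t<0$. If $1\le b\le3$, then $K.B\le0$ gives $t\le3b$. Both contradict \eqref{ineq}.

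If $b=4$, then $A$ is exceptional, so $c_1\ge2$ and all $c_i\ge1$. Now \eqref{ineq} forces $c_i\ge2$ for at least three indices $i\ge2$. This contradicts (4).
\end{proof}

\section{The special rational surface of degree $9$}\label{s4}

Let $H$ be of type $(9b)$. Under (P), $X$ is a smooth cubic surface in $\PP^3$, with hyperplane class $h=-K_X$. Then $H\equiv3h-2y-z\equiv C+D$, where
\[
C\equiv h-y,\qquad D\equiv2h-y-z .
\]
We have $H.C=3$, $p(C)=1$, $\chi(C)=1$, and $H.D=6$, $p(D)=4$, $D^2=3$, $K+D\equiv h$. Each member of $|D|$ is cut out by a unique quadric of $\PP^3$.

\begin{theorem}\label{t9b}
$|H|$ embeds $S$ into $\PP^4$ if and only if {\rm(P)} and the following conditions hold.

\noindent{\rm(i)} The points $y_1,y_2,y_3$ are not collinear in $\PP^3$.

\noindent{\rm(ii)} $|D|$ is a pencil without fixed components, and for $j=1,2,3$ it has a member of the form $D_j=B_j+y_j$.

\noindent{\rm(iii)} The quadric $Q_j$ cutting out $D_j$ is smooth at $y_j$, for $j=1,2,3$.
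\end{theorem}

The closed conditions say that the nine points $y_j,z_k$ lie on a pencil of quadrics whose base curve touches $X$ at $y_1,y_2,y_3$.

\begin{lemma}\label{Bj}
Assume {\rm(P)} and {\rm(ii)}. Then $H.B_j=4$ and $p(B_j)=3$, and $\omega_{B_j}$ is very ample if and only if $Q_j$ is smooth at $y_j$.
\end{lemma}
\begin{proof}
The numerical claims are immediate. By Lemma \ref{curves}(c) and Theorem \ref{cfhr}(ii), $\omega_{B_j}$ is very ample if and only if the canonical image of $B_j$ lies on no conic. Since $K+B_j\equiv h-y_j$, the canonical forms are the linear forms vanishing at $y_j$. Quadratic forms in these are the quadrics singular at $y_j$. The class $2(h-y_j)-B_j\equiv y-y_j+z$ has only one effective divisor. So such a quadric vanishes on the canonical image if and only if it equals $Q_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t9b}]
Assume first that $|H|$ embeds $S$ into $\PP^4$. By Lemma \ref{curves}(b), any $C\in|h-y|$ is a plane cubic, so $h^0(D)=2$. If $h^0(C)\ge2$, then $D$ would be a plane sextic. This proves (i), and it gives $h^0(C)=1$, $h^1(C)=0$.

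Let $\Phi$ be an irreducible fixed component of $|D|$. Then $C+\Phi$ is a plane curve, hence a quartic by Lemma \ref{necP}. So $\Phi$ is a line with $C.\Phi=3$. Curves contracted in $X$ have $C.\Phi\le1$. Hence $\Phi$ is not one of these, so $y.\Phi\ge0$. Also $z_k.\Phi\le1$, since these are distinct lines. Now $H\equiv3C+y-z$ gives $1=H.\Phi\ge9-6$, which is absurd.

Thus a general $D'\in|D|$ is integral. We have $h^0(\cO_{D'}(H))=4$, so $\cO_{D'}(H)\cong\omega_{D'}\cong\cO_{D'}(h)$. As $H-h\equiv D-y$, this means $\cO_{D'}(D)\cong\cO_{D'}(y)$. Since $h^0(\cO_{D'}(D))=1$, every other member of $|D|$ cuts out the divisor $y|_{D'}$ on $D'$. The sections of $\cO_S(D)$ therefore restrict to proportional sections on $y_j$, and one of them vanishes on $y_j$. This proves (ii).

Finally, $\chi(\cO_{B_j}(H))=2$ while $B_j$ is not a line. So $\cO_{B_j}(H)\cong\omega_{B_j}$ by Lemma \ref{curves}(c), and Lemma \ref{Bj} gives (iii).

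Conversely, assume (P) and (i)--(iii).

\step1 \emph{The base scheme of $|D|$.} The $D_j$ are distinct, since otherwise some $D_i-y_i-y_j$ would be a curve of degree $2$ and genus $2$. A member $D'\ne D_j$ has no component in common with $y_j$. It meets $y_j$ in a reduced point $w_j$, which is a base point. As $D^2=3$, the base scheme is $w_1+w_2+w_3$. In particular $w_j\notin B_j$.

\step2 \emph{$\dim V=5$, and $|H|$ embeds $C$ and every $D'\ne D_1,D_2,D_3$.} By Step 1, $\cO_{D'}(D)\cong\cO_{D'}(y)$, so $\cO_{D'}(H)\cong\cO_{D'}(h)\cong\omega_{D'}$. By (i), $h^0(C)=1$ and $h^1(C)=0$. Hence $\dim V=5$, and $V$ restricts onto $H^0(\cO_{D'}(h))$.

The curve $D'$ contains no component of $y$. It contains no other $z_k$ either, as this would give a base point off $y$. Since $D.y_j=D.z_k=1$, the map $D'\to X$ has fibres of length $\le1$ and is a closed embedding. So $|H|$ embeds $D'$. As $h^0(D)=2$, the system $|H|$ is complete on $C$, and Lemma \ref{curves}(b) applies.

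\step3 \emph{$|H|$ embeds $B_j$ and $y_j$.} Take $j=1$. Since $h^0(H-B_1)=h^0(h-y_2-y_3)=2$, the image of $V$ in $H^0(\cO_{B_1}(H))$ has dimension $3$. By Lemma \ref{curves}(c), $\cO_{B_1}(H)\cong\omega_{B_1}$. So the image is all of $H^0(\omega_{B_1})$, and Lemma \ref{Bj} shows that $B_1$ is embedded.

For $\{j,k,l\}=\{1,2,3\}$ choose $C_j\in|h-y_k-y_l|$ cut out by a plane missing $y_j$. Then $B_j+C_j\in|H|$. The planes of $C$, $C_2$, $C_3$ span the planes through $y_1$. Therefore $C+D_2$, $B_2+C_2$ and $B_3+C_3$ restrict on $y_1$ to a two-dimensional space of sections vanishing at $w_1$. The divisor $B_1+C_1$ misses $w_1$. So $|H|$ is complete on the conic $y_1$.

\step4 By Steps 2 and 3, $|H|$ has no base points. Suppose a fibre contains a subscheme $\xi$ of length $2$. By Lemma \ref{AB} and Step 2 we may assume $\xi\subset D_1$. If $\xi$ misses $B_1$, then $\xi\subset y_1$. If $\xi$ meets $B_1$, then $\xi\subset(B_1+C_1)\cap(B_1+y_1)=B_1$, because $C_1$ and $y_1$ are disjoint. Both cases contradict Step 3.
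\end{proof}

\section{The rational surface of degree $10$ and sectional genus $8$}\label{s5}

Let $H$ be of type $(10a)$. Put $D\equiv7L-3x_0-2\sum_1^9x_i-y_1$, a class on $Y$, and $C\equiv D-z$. Then $H\equiv2D-z\equiv C+D$, and
\[
D^2=3,\quad D.K_Y=1,\quad\chi(D)=2,\quad H.D=6,\quad H.C=4,\quad p(C)=p(D)=3 .
\]
Since $(H+K)^2=H.(H+K)=14$, the index theorem gives
\begin{equation}\label{hodge}
F^2\ge0,\ H.F>0\quad\Longrightarrow\quad(H+K).F>0 .
\end{equation}

\begin{theorem}\label{t10a}
$|H|$ embeds $S$ into $\PP^4$ if and only if {\rm(P)} and the following conditions hold.

\noindent{\rm(i)} On $S$ the system $|D|$ is a pencil without fixed components.

\noindent{\rm(ii)} There is a curve $C\in|D-z|$, and $\cO_C(H)\cong\omega_C$.

\noindent{\rm(iii)} $C$ is not hyperelliptic, and $H^0(\cO_{D'}(D-K_Y))=0$ for some member $D'$ of $|D|$ on $Y$.
\end{theorem}

The closed condition is (ii). By adjunction its second half says $\cO_C(D-K_Y)\cong\cO_C(z_1+z_2)$.

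\begin{proof}
Assume first that $|H|$ embeds $S$ into $\PP^4$. By Riemann--Roch there is a curve $B\in|D-z_1|$. It has degree $5$ and genus $3$, so it is not a plane curve. Hence $h^0(\cO_B(H))\ge4>\chi(\cO_B(H))$. By Lemma \ref{curves}(a) and (P), $B=B'+\ell$, where $H.B'=4$, $p(B')=3$ and $\ell$ is a line. The genus formula gives
\[
\ell.(D-z_1-\ell)=1 .
\]
This excludes $\ell=z_1$. Suppose also $\ell\ne z_2$. Then $z_k.\ell\in\{0,1\}$, and $1=2D.\ell-z.\ell$ gives $D.\ell=1$. So $\ell^2=-\varepsilon$, where $\varepsilon=z_1.\ell$. The class $F=\ell+\varepsilon z_1$ has $F^2=0$ and $(H+K).F=\varepsilon-1\le0$, contrary to \eqref{hodge}.

Hence $\ell=z_2$, and $C=B'$ exists. As it is not a line, Lemma \ref{curves}(c) gives $\cO_C(H)\cong\omega_C$. So $C$ is a non-hyperelliptic plane quartic and $h^0(D)=2$. A fixed component of $|D|$ would give a plane curve of degree $\ge5$, contrary to Lemma \ref{necP}.

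A general $D'\in|D|$ is thus integral and misses $z$. On it $H-K_{D'}\equiv D-K_Y$, a class of degree $2$. If this class contained an effective divisor $\xi$, then $\cO_{D'}(H)\cong\omega_{D'}(\xi)$ would not separate $\xi$. This proves (iii).

Conversely, assume (P) and (i)--(iii). Put $D_0=C+z\in|D|$. By (i), $h^0(C)=1$ and all other members of $|D|$ are disjoint from $z$.

\step1 \emph{$\dim V=5$, and $|H|$ embeds $C$, $z_1$ and $z_2$.} By Lemma \ref{curves}(c) and Theorem \ref{cfhr}(ii), $\omega_C$ is very ample. Since $h^1(D)=0$, the space $V$ maps onto $H^0(\omega_C)$ and has dimension $5$.

As $z_k.(C-z_k)=2$, the $3$-connected curve $C$ does not contain $z_k$. So it meets $z_k$ in one point, and it maps isomorphically to its image in $Y$. For $D'\ne D_0$ the divisor $C+D'$ meets $z_k$ in this point only, which is not a base point of $|H|$. Hence $z_1$ and $z_2$ are embedded as lines. These lines are distinct, since they meet the hyperplane of $C+D'$ in distinct points.

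\step2 \emph{$H^0(\cO_{D'}(D-K_Y))=0$ for all $D'\ne D_0$.} On $Y$ consider
\[
0\to\cO_Y(-K_Y)\to\cO_Y(D-K_Y)\to\cO_{D'}(D-K_Y)\to0 .
\]
As $D$ is nef and $D.K_Y=1$, we have $h^0(-K_Y)=0$, and so $h^1(-K_Y)=1$. The third term has Euler characteristic $0$. Taking the member in (iii), we get $h^0(D-K_Y)=0$ and $h^1(D-K_Y)=1$.

For arbitrary $D'$ the group in question is then the kernel of $H^1(-K_Y)\to H^1(D-K_Y)$. This map of one-dimensional spaces depends linearly on the equation of $D'$ and is not always zero. So it vanishes for exactly one member of the pencil. By (ii) that member is $D_0$.

\step3 \emph{$|H|$ embeds every $D'\ne D_0$.} On $D'$ we have $H\equiv2D$, so all subcurves have even degree. Suppose a proper subcurve $B$ has $p(B)\ge3$. By (P), $H.B=4$ and $p(B)=3$. The residual curve $F=D'-B$ has degree $2$, so it is integral, and $p(F)=0$ by (P). Then $B.F=1=D.F$. Hence $F^2=0$ and $(H+K).F=0$, contrary to \eqref{hodge}.

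So all proper subcurves satisfy $H.B\ge2p(B)+1$. By Step 2 and Theorem \ref{cfhr}(i), $\cO_{D'}(H)$ is very ample. By Lemma \ref{curves}(a) it has $h^1=0$ and $h^0=4$. Since $h^0(C)=1$, all its sections come from $V$.

\step4 Now $|H|$ defines a morphism $\varphi\colon S\to\PP^4$. Let $\xi$ be a subscheme of length $2$ of a fibre. By Lemma \ref{AB} and Steps 1 and 3, $\xi\subset C+z$. If $\xi$ met $C$, it would lie in $(C+z)\cap(C+D')=C$, which is impossible. So $\xi$ consists of a point of $z_1$ and a point of $z_2$, and there is at most one such $\xi$.

The double point scheme of $\varphi$ is therefore finite. By the double point formula \cite[\S9.3]{F} its length is
\[
d^2-10d-5H.K-2K^2+12=100-100-20+8+12=0 .
\]
Hence $\varphi$ is an embedding.
\end{proof}

\begin{remark}
By Step 2 the first eleven points determine the surface. There is a unique member of $|D|$ on which $D-K_Y$ is effective, and $z_1+z_2$ is the unique effective divisor of that class.
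\end{remark}

\section{The rational surfaces of degree $10$ and sectional genus $9$}\label{s6}

Let $H$ be of type $(10b)$ or $(10c)$. In the first case $X=\PP^2$. By a \emph{Steiner bundle} we mean a locally free cokernel of a map $\cO_{\PP^2}(-1)^2\to\cO_{\PP^2}^5$ of rank $2$. In the second case $X$ is the quintic del Pezzo surface, and we put
\[
\cF=\ker\Bigl(\bigoplus_{i=1}^4\cO_X(L-x_i)\longrightarrow\cO_X(L)\Bigr),
\]
where the map is the sum of the natural inclusions. All these bundles have rank $3$ and $h^0=5$. Their determinants are $2L$ and $-K_X$ respectively.

\begin{theorem}\label{t10bc}
$|H|$ embeds $S$ into $\PP^4$ if and only if {\rm(P)} and the following conditions hold.

\noindent{\rm(Q)} The map $\Sym^2V\to H^0(\cO_S(2H))$ is injective.

\noindent{\rm(E)} The reduced scheme $Z\subset Y$ is the degeneracy scheme of two sections of $E\otimes\cO_Y(-K_Y)$. Here $E$ is a Steiner bundle for type $(10b)$, and $E=\cF$ for type $(10c)$.
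\end{theorem}

\begin{remark}
The closed condition is (E). For type $(10b)$ the two sections are sections of $E(3)$ vanishing at the twelve points $y_j$. For type $(10c)$ a section is a quadruple of plane quartics $s_1,\dots,s_4$ through the eleven points $x_i,y_j$, with $s_i$ singular at $x_i$ and $\sum s_i=0$. Two such quadruples define, in general, a twisted cubic in the $\PP^3$ to which these quartics map $Y$. This is the configuration found in \cite[Proposition 2.3]{PR}. Given (P) and (E), the proof shows that (Q) is the non-vanishing of one $15\times15$ determinant.
\end{remark}

The first lemma uses Reider's construction \cite{Re}. Riemann--Roch takes the place of Bogomolov's inequality, as is customary on K3 and Enriques surfaces.

\begin{lemma}\label{2H}
If {\rm(P)} holds, then $2H$ is very ample and $h^0(2H)=15$.
\end{lemma}
\begin{proof}
We have $\chi(2H)=15$ and $h^2(2H)=0$. So it suffices to show $H^1(I_\xi(2H))=0$ for all subschemes $\xi$ of length $n\le2$, including the empty one. Let $\xi$ be a minimal counterexample. By Serre duality there is a non-split extension
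\[
0\to\cO_S(K-H)\to G\to I_\xi(H)\to0 ,
\]
and $G$ is locally free by minimality. Since $\det G=\cO_S(K)$, we have $h^2(G)=h^0(G)$. Also $\chi(G)=2\chi(H)-n=6-n>0$. So $G$ has a non-zero section. Let $A\ge0$ be the divisorial part of its zero scheme.

The composite $\cO_S(A)\to I_\xi(H)$ is non-zero since $(K-H).L<0$, and it is not an isomorphism. So it vanishes on a curve $B\equiv H-A$, and $B.L\le a$. Now
\[
0\le c_2(G(-A))=n-B.(2H-K-B)=n-2\bigl(H.B+1-p(B)\bigr).
\]
Hence $H.B\le p(B)$, contrary to (P).
\end{proof}

On the quintic del Pezzo surface let $f_i=L-x_i$ for $i\le4$ and $f_5=2L-\sum x_i$ be the five classes of conics. Put $L_i=-K_X-f_i$. The exceptional collections below are those of Karpov and Nogin \cite{KN}, up to mutation.

\begin{lemma}\label{dP}
Let $X$ be the quintic del Pezzo surface.

\noindent{\rm(a)} A vector bundle $E$ of rank $3$ with $H^*(E^\vee)=0$ and $H^*(E(-f_i))=0$ for all $i$ is isomorphic to $\cF$.

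\noindent{\rm(b)} Up to isomorphism there is at most one coherent sheaf $E$ of rank $2$ with $\Ext^*(E,\cO_X)=0$ and $H^*(E(-L_i))=0$ for all $i$.
\end{lemma}
\begin{proof}
By Orlov's blow-up formula \cite{Or}, $\langle\cO(-L),\cO,\cO(L),\cO_{x_1},\dots,\cO_{x_4}\rangle$ is a full exceptional collection. Mutate the $\cO_{x_i}$ through $\cO(L)$, and move $\cO(-L)$ to the right end by twisting with $-K_X$. This gives $\langle\cO,\cO(f_1),\dots,\cO(f_4),\cO(L),\cO(f_5)\rangle$. Mutating $\cO(L)$ to the left we obtain the full collection
\[
\langle\cO,\cF,\cO(f_1),\dots,\cO(f_5)\rangle .
\]
An object with the vanishings in (a) is therefore a direct sum of shifts of $\cF$.

For (b) mutate $\cF$ through $\cO$, dualize the collection, and move the $\cO(-f_i)$ to the right end. The result is a full collection $\langle\cO,T,\cO(L_1),\dots,\cO(L_5)\rangle$. A sheaf as in (b) is a direct sum of copies of one shift of $T$, so its rank determines it.
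\end{proof}

\begin{proof}[Proof of Theorem \ref{t10bc}]
Let $\cI=I_Z\otimes\cO_Y(H+z)$. Then $H^i(Y,\cI(M))=H^i(S,\cO_S(H+M))$ for every divisor $M$ on $Y$.

Assume (P), (Q) and (E). Since $\det E-2K_Y\equiv H+z$, the Eagon--Northcott complex of the two sections is
\begin{equation}\label{EN}
0\to\cO_Y(K_Y)^2\to E\to\cI\to0 .
\end{equation}
Hence $\dim V=h^0(E)=5$. By (Q) and Lemma \ref{2H}, $\Sym^2V=H^0(\cO_S(2H))$, and this system is very ample. So $H$ is very ample.

Conversely, assume that $|H|$ embeds $S$ into $\PP^4$. By \cite[Lemma 1.15]{PR} a smooth surface of degree $10$ and sectional genus $9$ in $\PP^4$ lies on no cubic. In particular (Q) holds, and $\Sym^2V=H^0(\cO_S(2H))$ by Lemma \ref{2H}. We have $h^1(\cI)=2$. Define $E$ as the universal extension \eqref{EN} of $\cI$ by $\cO_Y(K_Y)$. Then $H^0(E)=V$ and $H^1(E)=H^2(E)=0$. It remains to identify $E$.

\step1 \emph{$h^0(H+e)=5$ for $e=y_j$ and $e=z_k$.} Let $\epsilon\in H^0(\cO_S(e))$ be the equation of $e$. As $e$ is a conic or a line, there are independent linear forms $l_1=\epsilon m_1$ and $l_2=\epsilon m_2$ in $V$. Let $\tau\in H^0(\cO_S(H+e))$. Each $\tau m_i$ is the restriction of a quadratic form $q_i$. The cubic $l_1q_2-l_2q_1$ vanishes on $S$, so it is zero. Hence $q_1=l_1l$ for a linear form $l$, and $\tau=\epsilon l$.

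\step2 \emph{$E$ is the pull-back of a vector bundle on $X$.} By Step 1, $h^1(H+z_k)=1<2$. So some extension class is not induced from the ideal of $Z\setminus\{z_k\}$, and $E$ is locally free at $z_k$.

Step 1 and $\chi(H+y_j)=5$ give $h^1(H+y_j)=0$. Since $H^*(\cO_Y(K_Y+y_j))=0$, the map $H^*(E)\to H^*(E(y_j))$ is an isomorphism. Thus $E|_{y_j}(-1)$ has no cohomology, and $E$ is trivial on the $(-1)$-curve $y_j\subset Y$. Hence $E$ descends to $X$, and we keep the name.

\step3 \emph{$H^0(E^\vee)=0$.} A curve in $|-K_Y|$ would give a curve of genus $1$ and degree $\le1$ on $S$. So $h^0(-K_Y)=0$, and the claim follows by dualizing \eqref{EN}.

\step4 \emph{$H^*(E(-M))=0$, where $M=L$ for type $(10b)$ and $M=f_i$ for type $(10c)$.} By \eqref{chi}, a curve $B\in|H-M|$ would have $\chi(\cO_B(H))=3-\chi(M)\le1$, contrary to (P). So $H^0(E(-M))=0$. Since $-K_X-M$ is effective, Step 3 and Serre duality give $H^2(E(-M))=0$. Finally
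\[
\chi(E(-M))=2\chi(M)+3-(H.M+1)=0 ,
\]
because $(\chi(M),H.M)$ is $(3,8)$ or $(2,6)$.

\step5 For type $(10b)$, Step 3 also gives $H^2(E(-2))=0$. So $E$ is $0$-regular and $H^0(E(-1))=0$. Its module of twisted sections has a linear resolution of length one, with five generators. Hence $E$ is a Steiner bundle.

For type $(10c)$, Step 4 gives $h^2(E^\vee)=h^0(E(K_X))=0$. Moreover $\chi(E^\vee)=\chi(E)+c_1(E).K_X=0$. With Step 3 we get $H^*(E^\vee)=0$, so $E\cong\cF$ by Lemma \ref{dP}(a).

In both cases \eqref{EN} exhibits $Z$ as the required degeneracy scheme.
\end{proof}

\section{The special rational surface of degree $8$}\label{s7}

Write the quintic del Pezzo surface as a linear section $X=G(2,5)\cap\PP^5$. Let $U$ be the restriction of the dual of the tautological subbundle. It is globally generated of rank $2$, with $\det U=\cO_X(-K_X)$, $c_2(U)=2$ and $h^0(U)=5$. The next theorem replaces all the conditions of \cite[Theorem 3.14]{CH}.

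\begin{theorem}\label{t8}
Let $H$ be of type $(8)$. Then $|H|$ embeds $S$ into $\PP^4$ if and only if the following conditions hold.

\noindent{\rm(i)} The blow-up $X$ of $\PP^2$ in $x_1,\dots,x_4$ is a del Pezzo surface. The $z_k$ are distinct points of $X$, no two of them on one of its ten lines.

\noindent{\rm(ii)} $Z$ is the zero scheme of a section of $U(-K_X)$.
\end{theorem}
\begin{proof}
Put $\cI=I_Z(-2K_X)$. Assume (i) and (ii). The section gives
\begin{equation}\label{K8}
0\to\cO_X(K_X)\to U\to\cI\to0 .
\end{equation}
Thus $V=H^0(U)$, and $S$ is a divisor in the bundle $\PP(U)$ of rank one quotients. Its class is $\eta-K_X$, where $\eta$ is the tautological class, and $\eta|_S\equiv H$.

The fibre of $\PP(U)\to\PP^4$ over a point $P$ is the intersection of $\PP^5$ with the $\PP^3\subset G(2,5)$ of lines through $P$. It is a linear subspace of $X$, so it is empty, a reduced point or a line. A fibre $\lambda$ of the last kind has $S.\lambda=1$. If $\lambda\subset S$, then $\lambda$ is the strict transform of a line of $X$ and $H.\lambda=0$. That line would contain two of the $z_k$. So all fibres of $S\to\PP^4$ have length $\le1$, and this map is an embedding.

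Conversely, let $|H|$ embed $S$ into $\PP^4$. Condition (i) follows from section \ref{s2} and the ampleness of $H$. Since $h^1(\cI)=1$, there is a unique non-split extension $0\to\cO_X(K_X)\to E\to\cI\to0$. We check the hypotheses of Lemma \ref{dP}(b).

A non-zero map $E\to\cO_X$ restricts to a non-zero section $c$ of $\cO_X(-K_X)$, and $c$ annihilates the extension class. Let $\Gamma\subset S$ be the total transform of the curve $c=0$. By Serre duality the map $H^1(\cO_S(H-\Gamma))\to H^1(\cO_S(H))$ is zero, so $H^1(\cO_\Gamma(H))\ne0$. But $h^1(\cO_\Gamma)=h^0(K+\Gamma)=1$, so all subcurves of $\Gamma$ have genus $\le1$. This contradicts Lemma \ref{curves}(a). Hence $\Hom(E,\cO_X)=0$.

By Serre duality this gives $H^2(E(-L_i))=0$. A curve $B\in|H-L_i|$ would have $\chi(\cO_B(H))=1$, so $H^0(E(-L_i))=0$ by (P). This in turn gives $\Ext^2(E,\cO_X)=H^0(E(K_X))^\vee=0$. Finally $\chi(E(-L_i))=3-3=0$ and $\chi(E(K_X))=6-6=0$, so the remaining groups vanish too.

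By Lemma \ref{dP}(b), $E$ does not depend on $S$. A general section of the globally generated bundle $U(-K_X)$ has twelve reduced zeros, none of them on a line. By the first part it gives an embedded surface, for which $E\cong U$ by \eqref{K8}. So $E\cong U$ always, and (ii) follows.
\end{proof}

The image of $\PP(U)$ in $\PP^4$ is the Segre cubic; see \cite{Do}. That the surfaces lie on a cubic goes back to \cite{O}.

\begin{theorem}\label{moduli}
The moduli space of the polarized surfaces $(S,H)$ of type $(8)$ in $\PP^4$ is birational to $\PP(W)/S_5$, where $W=H^0(U(-K_X))$ is a linear representation of dimension $20$. This quotient is rational.
\end{theorem}
\begin{proof}
Riemann--Roch and Griffiths' vanishing theorem give $\dim W=20$. By Lemma \ref{dP}(b), $U$ is exceptional and invariant under $\operatorname{Aut}X=S_5$. The obstruction to linearizing $U$ is killed by $2$, since $\det U$ is linearized, and by $5=h^0(U)$. So it vanishes, and $S_5$ acts linearly on $W$.

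The extension \eqref{K8} is unique and $U$ is simple, so $Z$ determines the section up to a scalar. The map $S\to X$ is given by $|H+K|$ and is therefore intrinsic. By Theorem \ref{t8}, the isomorphism classes of pairs $(S,H)$ correspond bijectively to the $S_5$-orbits in a dense open subset of the space $\PP(W)$ of lines in $W$.

We use the no-name lemma: if a finite group $G$ acts faithfully on a variety $T$, then every equivariant vector bundle on $T$ descends to an open subset of $T/G$. The space $W$ embeds $X$ equivariantly in a Grassmannian, so it is a faithful representation. Hence it has an irreducible summand $W_0$ of dimension $4$, $5$ or $6$, and $S_5$ acts faithfully on $\PP(W_0)$. Projection makes $\PP(W)$ birationally a vector bundle of rank $r\ge14$ over $\PP(W_0)$. Let $S_5$ act on $\mathbb A^5$ by permutations. We obtain birational equivalences
\[
\PP(W)/S_5\sim\PP(W_0)/S_5\times\mathbb A^r\sim(\PP(W_0)\times\mathbb A^5)/S_5\times\mathbb A^{r-5}\sim\mathbb A^5/S_5\times\PP(W_0)\times\mathbb A^{r-5}.
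\]
The last variety is rational.
\end{proof}

\section{Further outlook}\label{s8}

Two things remain open. First, the list of linear systems in (P) is finite but far from minimal. Theorems \ref{t9a} and \ref{t8} show how much such a list can shrink, and it would be good to have the minimal lists for the other four types.

Second, we have no fine classification in degree $\ge11$, where even the list of families is not known to be complete \cite{BR}. For $d=\pi=11$ the proof of Lemma \ref{2H} breaks down at a definite point. There $\chi(H)=2$, so a hyperplane section $B$ itself satisfies $H.B=p(B)$, and producing such a curve gives no contradiction.

\begin{thebibliography}{CFHR}
\bibitem[A1]{A1} J.~Alexander, Surfaces rationnelles non-sp\'eciales dans $\PP^4$, Math. Z. 200 (1988), 87--110.
\bibitem[A2]{A2} J.~Alexander, Speciality one rational surfaces in $\PP^4$, in: Complex projective geometry, London Math. Soc. Lecture Note Ser. 179 (1992), 1--23.
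\bibitem[BR]{BR} H.-C.~Graf v.~Bothmer, K.~Ranestad, Classification of rational surfaces of degree 11 and sectional genus 11 in $\PP^4$, Math. Scand. 104 (2009), 60--94.
\bibitem[CF]{CF} F.~Catanese, M.~Franciosi, Divisors of small genus on algebraic surfaces and projective embeddings, Israel Math. Conf. Proc. 9 (1996), 109--140.
\bibitem[CFHR]{CFHR} F.~Catanese, M.~Franciosi, K.~Hulek, M.~Reid, Embeddings of curves and surfaces, Nagoya Math. J. 154 (1999), 185--220.
\bibitem[CH]{CH} F.~Catanese, K.~Hulek, Rational surfaces in $\PP^4$ containing a plane curve, Ann. Mat. Pura Appl. 172 (1997), 229--256. Numbering as in arXiv:alg-geom/9505021.
\bibitem[Do]{Do} I.~Dolgachev, 15-nodal quartic surfaces. I: quintic del Pezzo surfaces and congruences of lines in $\PP^3$, arXiv:1906.12295.
\bibitem[F]{F} W.~Fulton, Intersection theory, Springer, 1984.
\bibitem[KN]{KN} B.~Karpov, D.~Nogin, Three-block exceptional collections over del Pezzo surfaces, Izv. Math. 62 (1998), 429--463.
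\bibitem[O]{O} C.~Okonek, Fl\"achen vom Grad 8 im $\PP^4$, Math. Z. 191 (1986), 207--223.
\bibitem[Or]{Or} D.~Orlov, Projective bundles, monoidal transformations, and derived categories of coherent sheaves, Russian Acad. Sci. Izv. Math. 41 (1993), 133--141.
\bibitem[PR]{PR} S.~Popescu, K.~Ranestad, Surfaces of degree 10 in the projective fourspace via linear systems and linkage, J. Algebraic Geom. 5 (1996), 13--76. Numbering as in arXiv:alg-geom/9311006.
\bibitem[R]{R} K.~Ranestad, On smooth surfaces of degree ten in the projective fourspace, thesis, Oslo, 1988.
\bibitem[Re]{Re} I.~Reider, Vector bundles of rank 2 and linear systems on algebraic surfaces, Ann. of Math. 127 (1988), 309--316.
\end{thebibliography}
\end{document}
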